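\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{epigraph}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Tot}[2]{\left\langle #1\right\rangle_{#2}}

\begin{document}

\title{To Rule and Be Ruled in Turn: Better Strategyproof\\ Two-Facility Location in Every Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two facilities are to be opened for a population of agents in a metric space. Each agent reports her location and uses the nearer facility. In 2010, Lu, Sun, Wang and Zhu gave a randomized strategyproof mechanism whose expected social cost is at most $4$ times the optimum. This factor was recently lowered to about $3.519$ for the line and other Ptolemaic spaces, but it has remained open whether $4$ can be beaten in general metric spaces.

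We show that it can. We give a mechanism that is strategyproof in expectation and has approximation ratio at most $22/7\approx 3.143$ in every metric space. This also improves the best known bound for the line. The mechanism draws the first facility uniformly from the population. It draws the second with probability proportional to the distance from the first, except that short distances are discounted.

Parts of the analysis resemble the approach of Cheng, Dughmi and Kempe to elections between representative candidates. Because the first facility is drawn from the population, the factor $4$ is approached only on very structured instances, and the discount is aimed at those. The discount rewards some lies, but never by more than they cost the liar when she herself is drawn first. We also show that no other way of weighting distances within our family of mechanisms achieves a ratio below $3$.
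\end{abstract}

\section{Introduction}

\epigraph{\it ``One principle of liberty is for all to rule and be ruled in turn [...]''}{--- \textup{Aristotle, \emph{Politics}, Book VI}}

Filling an office by lot has two consequences. The first concerns outcomes: an extreme position can win only as often as it occurs in the population. The second concerns incentives: a citizen whose stated position may be carried out to the letter has a reason to state it accurately.

Cheng, Dughmi and Kempe~\cite{CDK17} quantified the first consequence in the metric model of voting. They showed that majority rule has lower worst-case distortion when the candidates are drawn from the voters. Their argument rests on a trade-off. A group that supplies harmful candidates is rarely drawn if it is small, and its candidates are less harmful if it is large. For general metrics, they showed that an instance on which the generic bound is almost tight must have a rigid form, and then exploited that form.

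We study \emph{two-facility location}, one of the founding problems of approximate mechanism design without money~\cite{PT13}. A town will build two libraries, and wants to minimize the average distance from a resident to the nearer one. It has to rely on the locations that residents report, and cannot use payments to keep them honest. The standard solution is the \emph{Proportional Mechanism} of Lu, Sun, Wang and Zhu~\cite{LSWZ10}. It opens one facility at a uniformly random agent, the \emph{anchor}, and the other at an agent drawn with probability proportional to her distance from the anchor. It is strategyproof and $4$-approximate in every metric space. Our question is the following:

\begin{quote}
Can a strategyproof mechanism for two facilities guarantee a constant factor smaller than $4$, with no assumption on the metric?
\end{quote}

It helps to see first how the factor $4$ arises.

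\begin{example}\label{ex:four}
On the line, $n-2$ agents are at $0$, one is at $\eps$, and one is at $1$, where $n$ is large and $n\eps$ is tiny. The optimal total distance is $\eps$. Up to lower-order terms, the Proportional Mechanism produces the following outcomes.
\begin{center}
\begin{tabular}{cccc}
anchor & second facility & probability & total distance\\ \hline
$0$ & $1$ & $1$ & $\eps$\\
$\eps$ & $1$ & $1/n$ & $n\eps$\\
$0$ & $\eps$ & $\eps$ & $1$\\
$\eps$ & $0$ & $\eps$ & $1$
\end{tabular}
\end{center}
Each row contributes $\eps$ to the expectation, for a total of $4\eps$.
\end{example}

In the last two rows, the second facility is wasted next to the first. One would like to forbid this, but then an agent near the anchor could gain by exaggerating her distance until she became eligible again. Here the second consequence of the lot comes in. With probability $1/n$, this agent is herself the anchor, and then her exaggeration hurts her. The known proof of strategyproofness treats each anchor separately and leaves this penalty unused. We use it to pay for removing the waste.

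\subsection*{The Model}

Agents $1,\ldots,n$ have private locations $x_1,\ldots,x_n$ in a metric space $(M,d)$. If facilities are opened at $y,y'\in M$, the cost of agent $i$ is $\min\{d(x_i,y),d(x_i,y')\}$. The \emph{social cost} is the average of these costs, and $\OPT$ is its infimum over all $y,y'\in M$. A \emph{mechanism} maps reported locations to a distribution over pairs of points. It is \emph{strategyproof} (in expectation) if, whatever the others report, no agent can lower her expected cost by misreporting. Its \emph{approximation ratio} is the least $\rho$ such that its expected social cost is at most $\rho\cdot\OPT$ on every profile.

\subsection*{Our Results}

The \emph{Ramp Mechanism} draws an anchor $a$ uniformly at random and opens a facility at $x_a$. It opens the second facility at $x_j$ with probability $\frac1n\,\varphi\bigl(d(x_a,x_j)/\lambda\bigr)$, where
\begin{equation}\label{eq:ramp}
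\varphi(s)=\begin{cases}
0 & \text{if } 0\le s\le \frac12,\\
2s-1 & \text{if } \frac12\le s\le 1,\\
s & \text{if } s\ge 1,
\end{cases}
\end{equation}
and the \emph{scale} $\lambda>0$ is chosen so that these probabilities sum to $1$. If all reports coincide, both facilities are opened at that point.

\begin{theorem}\label{thm:main}
In every metric space and for every number of agents, the Ramp Mechanism is strategyproof and has approximation ratio at most $\frac{22}{7}$.
\end{theorem}

To our knowledge, the best previous ratios were $4$ for general metric spaces and about $3.519$ for the line, so the theorem improves both. The mechanism is also simple to run: it reads only the $n-1$ distances from the anchor and solves one piecewise linear equation.

In Section~\ref{sec:rigid}, we describe the instances on which the Proportional Mechanism comes close to the factor $4$. This description motivates~\eqref{eq:ramp}. We prove strategyproofness in Section~\ref{sec:sp}, and the bound on the social cost in Section~\ref{sec:cost}. The proofs use no outside results.

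We do not determine the best ratio among all strategyproof mechanisms. However, little room is left within our approach. The ratio of the Ramp Mechanism is at least $\frac{82}{27}\approx3.037$, and in Section~\ref{sec:limit} we show that no other choice of $\varphi$ gives a ratio below $3$.

\subsection*{Related Work}

Procaccia and Tennenholtz~\cite{PT13} introduced the problem on the line and gave a deterministic mechanism with ratio $n-2$. Fotakis and Tzamos~\cite{FT14} proved that no deterministic mechanism does better. Lu et al.~\cite{LSWZ10} obtained the factor $4$ by randomizing. Like them, we analyze the cost by conditioning on the anchor and splitting the agents into two optimal clusters.

The factor $4$ was first improved in 2026. Ma and Peng~\cite{MP26} mixed the Proportional Mechanism with one that draws a pair of agents with probability proportional to their distance. They obtained the ratio $\frac{11}{3}$ on Ptolemaic spaces, which include Euclidean spaces, and raised the lower bound from $1.045$~\cite{LWZ09} to $\frac{1+\sqrt2}{2}$. An optimized mixture has ratio $\frac{74+4\sqrt3}{23}\approx3.519$ on the line~\cite{Jia26} and on Ptolemaic spaces~\cite{Beyond26}. These results rely on geometric assumptions for strategyproofness, and the assumptions already fail for a cycle and for the plane with the $\ell_1$ norm. For three facilities on the line, constant ratios were obtained by Jia~\cite{Jia26} and by Aziz, Mackenzie and Suzuki~\cite{AMS26}, from whom we take the term ``anchor.''

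Cheng et al.~\cite{CDK17} consider a single winner, and incentives play no role in their two-candidate elections. Two parts of our analysis resemble theirs: the search for structure in nearly tight instances (Proposition~\ref{prop:rigid}), and the trade-off between the size of a group and the harm done by its candidates (Lemma~\ref{lem:tradeoff}).

Two other ingredients have precedents. Nissim, Smorodinsky and Tennenholtz~\cite{NST12} let a strictly truthful component of a mechanism pay for a slightly manipulable one. They obtain strictness by restricting how agents may use the outcome, whereas our agents always use the nearer facility. The symmetrization in Lemma~\ref{lem:pairs} is in the spirit of the analysis of $k$-means++~\cite{AV07} by Makarychev, Reddy and Shan~\cite{MRS20}.

\section{Preliminaries}\label{sec:prelim}

We write $z_+=\max\{z,0\}$. For a set $S$ of agents and numbers $h_j$, let $\Tot{h}{S}=\frac1n\sum_{j\in S}h_j$.

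A \emph{weight function} is a continuous, nondecreasing and unbounded function $\varphi:[0,\infty)\to[0,\infty)$ that has $\varphi(0)=0$ and is strictly increasing where it is positive. Each weight function defines a mechanism as in the introduction. Given the anchor $a$, the scale $\lambda$ solves
\begin{equation}\label{eq:scale}
\sum_{j=1}^n\varphi\bigl(d(x_a,x_j)/\lambda\bigr)=n .
\end{equation}
Agent $j$ has \emph{weight} $w_j=\varphi(d(x_a,x_j)/\lambda)$, and receives the second facility with probability $w_j/n$. The choice $\varphi(s)=s$ gives the Proportional Mechanism.

If all reports coincide, the social cost is $0$. Otherwise, the left side of~\eqref{eq:scale} is continuous in $\lambda$, falls from $\infty$ to $0$, and is strictly decreasing while it is positive. So the scale exists and is unique. The left side is also nondecreasing in each distance, which gives the following.

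\begin{lemma}\label{lem:monotone}
If one agent's distance from the anchor increases and the other distances stay fixed, then the scale weakly increases and every other agent's weight weakly decreases.
\end{lemma}

To bound social costs, we compare with an arbitrary pair of centers $o_1,o_2\in M$. Assign each agent $j$ to a nearest center, and let $t_j$ be her distance from it. This gives clusters $N_1,N_2$ with masses $f_k=|N_k|/n$ and costs $T_k=\Tot{t}{N_k}$. The social cost of the two centers is $T=T_1+T_2$.

Once an anchor $a$ is fixed, we call her cluster $A$ and the other cluster $B$. Their centers are $o_A,o_B$, and their costs are $T_A,T_B$. We write
\[
f=\frac{|A|}{n},\qquad e=t_a,\qquad r_j=d(x_a,x_j),\qquad P=\Tot{w}{A}.
\]
Thus $P$ is the probability that both facilities go to members of $A$, and $\Tot{w}{B}=1-P$. The expected social cost given $a$ is $C(a)=C_A+C_B$, where
\[
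C_S=\frac1{n^2}\sum_{i\in S}\sum_{j=1}^n w_j\min\{r_i,\,d(x_i,x_j)\}.
\]
We say that distances are \emph{normalized} if they have all been divided by the scale of $a$, so that $w_j=\varphi(r_j)$. The bounds that we average over anchors will be homogeneous in the distances, so they do not depend on this normalization.

\section{Nearly Tight Instances of the Proportional Mechanism}\label{sec:rigid}

Example~\ref{ex:four} has two notable features. The cluster that bears the optimal cost contains almost everyone, and distances inside it are negligible even compared with the \emph{average} distance from the anchor. We show that both features are forced.

For an anchor $a$, let $c_a=\Tot{r}{A\cup B}$ be the social cost of a single facility at $x_a$. Let $s_a=\Tot{r}{A}$ be the part of this cost borne by her own cluster.

\begin{proposition}\label{prop:rigid}
Let $T>0$ and $0\le\delta<1$. If the Proportional Mechanism has expected social cost at least $(4-\delta)T$, then
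\[
f_2T_1+f_1T_2\le\delta T
\qquad\text{and}\qquad
\sum_a s_a\cdot\frac{s_a}{c_a}\le\frac{\delta}{2-2\delta}\sum_a s_a .
\]
\end{proposition}

The proof uses a bound on the cost of the cluster that does not contain the anchor. We state it in a form that we will need again in Section~\ref{sec:cost}.

\begin{lemma}\label{lem:pairs}
Let $\varphi$ be a weight function with $\varphi(s)\le s$ for all $s$. Fix an anchor and normalize distances. If $r_i-w_i\le t_i$ for all $i\in B$, then $C_B\le 3T_B+P(1-P)$.
\end{lemma}

\begin{proof}
The terms of $C_B$ with $j\in A$ contribute at most $P\Tot{r}{B}\le P(1-P+T_B)$. For the other terms, we claim that all $i,j\in B$ satisfy
\begin{equation}\label{eq:pair}
w_j\min\{r_i,d(x_i,x_j)\}+w_i\min\{r_j,d(x_i,x_j)\}\le3(t_iw_j+t_jw_i).
\end{equation}
Summing~\eqref{eq:pair} over ordered pairs shows that these terms contribute at most $3T_B(1-P)$, and the lemma follows.

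To prove~\eqref{eq:pair}, assume by symmetry that $r_i\le r_j$. Put
\[
\ell=t_i+t_j,\qquad m=\min\{r_i,\ell\},\qquad \Delta=w_j-w_i\ge0 .
\]
We have $r_j-r_i\le d(x_i,x_j)\le\ell$ and $m\le r_i\le w_i+t_i$. Hence $\Delta\le r_j-w_i\le\ell+t_i$. If $\Delta\le\ell$, then
\[
\Delta m\le\Delta(w_i+t_i)\le\ell w_i+t_i\Delta .
\]
If $\Delta>\ell$, then
\[
\Delta m\le\ell m+t_im\le\ell(w_i+t_i)+t_i\ell\le\ell w_i+2t_i\Delta .
\]
In both cases, the left side of~\eqref{eq:pair} is at most
\[
w_jm+w_i\ell\;\le\;2\ell w_i+\Delta m\;\le\;3\ell w_i+3t_i\Delta\;=\;3(t_iw_j+t_jw_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
For $\varphi(s)=s$, the scale is $c_a$, and $P=s_a/c_a$. Lemma~\ref{lem:pairs} applies, and clearly $C_A\le s_a$. In the original units, we get
\[
C(a)\le2s_a-\frac{s_a^2}{c_a}+3T_B .
\]
Put $X=f_2T_1+f_1T_2$, $Y=\frac1n\sum_as_a^2/c_a$ and $S=\frac1n\sum_as_a$. Averaging over $a$ gives $(4-\delta)T\le2S-Y+3X$. By the triangle inequality, $s_a\le fe+T_A$, so $S\le2f_1T_1+2f_2T_2=2T-2X$. Together, these inequalities give $X+Y\le\delta T$. The first of them then gives $S\ge(2-2\delta)T$, and both claims follow.
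\end{proof}

So near the factor $4$, the second facility is wasted on agents whose distance from the anchor is, on average, a tiny fraction of the scale. This suggests changing $\varphi(s)=s$ only for small $s$. We keep it for $s\ge1$. Below $1$, we lower it as far as the following property allows:
\begin{equation}\label{eq:elastic}
\frac{1+\varphi(s)}{s}\ \text{ is nonincreasing for } s>0 .
\end{equation}
The term $1$ stands for an agent's chance of being the anchor. Informally, her \emph{combined} chance of receiving a facility may grow at most in proportion to her distance. The result is the ramp~\eqref{eq:ramp}, for which the quotient in~\eqref{eq:elastic} equals $1/s$, $2$ and $1+1/s$ on the three pieces.

\section{Strategyproofness}\label{sec:sp}

In this section and the next, $\varphi$ is the ramp~\eqref{eq:ramp}.

\begin{theorem}\label{thm:sp}
The Ramp Mechanism is strategyproof in every metric space.
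\end{theorem}

Fix an agent $i$ with true location $x$, and fix the reports $x_j$ of the agents $j\ne i$. If these reports all coincide, then truthful reporting gives $i$ cost $0$. We therefore assume that they do not, so that the scale is defined whatever $i$ reports. Consider a misreport $z$ with $\delta=d(x,z)>0$. For $j\ne i$, write $d_j=d(x,x_j)$ and $d'_j=d(z,x_j)$, and define
\[
F=\{j\ne i: d_j>\delta\},\qquad G=\{j\in F: d'_j>d_j\}.
\]

The proof compares two quantities. Lemma~\ref{lem:gain} bounds what $i$ gains when someone else is the anchor. Lemma~\ref{lem:loss} shows that she loses at least the sum of these gains when she is the anchor.

\begin{lemma}\label{lem:gain}
Condition on an anchor $a\ne i$. The misreport lowers the expected cost of $i$ by at most $(d'_a-d_a)/n$ if $a\in G$, and does not lower it if $a\notin G$.
\end{lemma}

\begin{proof}
Let $w$ and $w'$ be the weights under the reports $x$ and $z$, respectively. Compared with using the anchor's facility, a second facility at $x_j$ saves agent $i$ the amount $b_j=(d_a-d_j)_+\in[0,d_a]$. One at $x$ saves her $d_a$, and one at $z$ saves her $(d_a-\delta)_+$. Her gain from the misreport is therefore $\Gamma/n$, where
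\[
\Gamma=w'_i(d_a-\delta)_+-w_id_a+\sum_{j\ne i}(w'_j-w_j)\,b_j .
\]

Suppose that $d'_a\le d_a$. By Lemma~\ref{lem:monotone}, the differences $w'_j-w_j$ for $j\neq i$ are nonnegative. They sum to $w_i-w'_i$, so $\Gamma\le w'_id_a-w_id_a+(w_i-w'_i)d_a=0$.

Now suppose that $d'_a>d_a$. Then these differences are nonpositive, so $\Gamma\le w'_i(d_a-\delta)_+-w_id_a$. This is at most $0$ unless $d_a>\delta$, that is, unless $a\in G$. In that case, let $\lambda$ be the scale under truthful reporting. The misreport weakly increases the scale, so~\eqref{eq:elastic} gives
\[
1+w'_i\;\le\;1+\varphi(d'_a/\lambda)\;\le\;(1+w_i)\,\frac{d'_a}{d_a}.
\]
Consequently,
\[
\Gamma\le w_i\left(\frac{d'_a(d_a-\delta)}{d_a}-d_a\right)+(d'_a-d_a)\,\frac{d_a-\delta}{d_a}.
\]
The first term is nonpositive, because $d'_a(d_a-\delta)\le(d_a+\delta)(d_a-\delta)\le d_a^2$. The second is at most $d'_a-d_a$.
\end{proof}

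When $i$ is the anchor, the lie need not cost her the full distance $\delta$, because the second facility may land near her true location. The next lemma shows that this happens rarely enough.

\begin{lemma}\label{lem:loss}
Condition on $i$ being the anchor. The misreport raises her expected cost by at least $\frac1n\sum_{a\in G}(d'_a-d_a)$.
\end{lemma}

\begin{proof}
Her truthful cost is $0$. Let $\lambda$ and $w$ be the scale and the weights when she reports $z$. Whenever the second facility goes to a member of $F$, her cost is $\delta$. It is thus enough to prove that
\begin{equation}\label{eq:loss}
\delta\sum_{j\in F}w_j\ge\sum_{a\in G}(d'_a-d_a).
\end{equation}
Every $a\in G$ satisfies $d'_a-d_a\le\min\{\delta,\,d'_a-\delta\}$, by the triangle inequality and because $d_a>\delta$. There are two cases.
\begin{enumerate}
\item Suppose that $\lambda\ge2\delta$. Every agent outside $F$, including $i$, reports a point within distance $2\delta$ of $z$, and so has weight at most $\varphi(1)=1$. The weights sum to $n$, so $\sum_{j\in F}w_j\ge|F|\ge|G|$. This gives~\eqref{eq:loss}.

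\item Suppose that $\lambda<2\delta$. Since $\varphi(s)\ge\min\{1,2s-1\}$ for all $s$, every $a\in G$ satisfies
\[
\delta w_a\;\ge\;\delta\,\varphi\!\left(\frac{d'_a}{2\delta}\right)\;\ge\;\min\{\delta,\,d'_a-\delta\}\;\ge\;d'_a-d_a .
\]
Summing over $G\subseteq F$ gives~\eqref{eq:loss}.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Each agent is the anchor with probability $1/n$, regardless of the reports. The loss in Lemma~\ref{lem:loss} is at least the sum over all $a\ne i$ of the gains in Lemma~\ref{lem:gain}. So the misreport does not lower the expected cost of $i$.
\end{proof}

\section{Social Cost in General Metric Spaces}\label{sec:cost}

In Example~\ref{ex:four}, an anchor at $0$ or $\eps$ has scale about $1/n$, which is much larger than $\eps$. The Ramp Mechanism therefore never produces the last two rows of the table, and its ratio on that instance tends to $2$. The worst instance we know for it looks different.

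\begin{example}\label{ex:ramp}
On the line, put $2m$ agents at $0$, $m$ agents at $1$, and one agent at $2$. The optimal total distance is $1$. We compute the expected total distance for each anchor as $m\to\infty$.
\begin{enumerate}
\item For an anchor at $0$, the probabilities are proportional to the distances. The total distance is $m$ with probability $\frac2{m+2}$, and $1$ otherwise. Its expectation tends to $3$.
\item For an anchor at $1$, the total distance is $2m$ with probability $\frac1{2m+1}$, and $1$ otherwise. Its expectation tends to $2$.
\item For the anchor at $2$, the scale tends to $\frac32$, so the second facility is at $1$ with probability tending to $\frac19$. The total distance is then $2m$, and otherwise it is $m$. Its expectation is $(\frac{10}9+o(1))m$.
\end{enumerate}
The ratio thus tends to $\frac23\cdot3+\frac13\cdot2+\frac13\cdot\frac{10}9=\frac{82}{27}$.
\end{example}

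\begin{theorem}\label{thm:cost}
The worst-case approximation ratio of the Ramp Mechanism over all metric spaces is between $\frac{82}{27}$ and $\frac{22}{7}$.
\end{theorem}

The upper bound follows from an estimate for a single anchor.

\begin{lemma}\label{lem:anchor}
Every anchor $a$ satisfies $C(a)\le2T_A+3T_B+\left(f+\frac17\right)e$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Example~\ref{ex:ramp} gives the lower bound. For the upper bound, we use that the anchor is drawn from the population: over the anchors $a\in N_1$, the values $e/n=t_a/n$ sum to $T_1$. By Lemma~\ref{lem:anchor},
\[
\frac1n\sum_{a\in N_1}C(a)\;\le\;f_1(2T_1+3T_2)+\left(f_1+\tfrac17\right)T_1\;=\;3f_1T+\tfrac17T_1 .
\]
Adding the same bound for $N_2$ shows that the expected social cost is at most $\frac{22}7T$. Since the centers $o_1,o_2$ were arbitrary, it is at most $\frac{22}7\OPT$.
\end{proof}

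Theorems~\ref{thm:sp} and~\ref{thm:cost} together give Theorem~\ref{thm:main}. We prove Lemma~\ref{lem:anchor} in two steps. In Section~\ref{sec:clusters}, we isolate the harm and the benefit of giving both facilities to the anchor's cluster. In Section~\ref{sec:tradeoff}, we weigh one against the other. Throughout, the anchor is fixed and distances are normalized.

\subsection{The Costs of the Two Clusters}\label{sec:clusters}

When both facilities go to $A$, the cluster $B$ is left unserved. This accounts for the last term in the following bound.

\begin{lemma}\label{lem:B}
$C_B\le3T_B+P\,(1-\min\{P,f\})$.
\end{lemma}

\begin{proof}
Let $D=d(x_a,o_B)$. Suppose first that $D\ge1$. The ramp satisfies $s-\varphi(s)\le(1-s)_+$, so every $i\in B$ has
\[
r_i-w_i\le(D-r_i)_+\le t_i .
\]
Lemma~\ref{lem:pairs} then gives $C_B\le3T_B+P(1-P)$.

Now suppose that $D<1$. Each member of $B$ can travel to $o_B$, and from there to the nearer facility. Hence
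\[
C_B\le T_B+(1-f)\Bigl(PD+\Tot{w\min\{D,t\}}{B}\Bigr).
\]
For $j\in B$, we have $w_j\le r_j\le D+t_j$, and so
\[
w_j\min\{D,t_j\}\le(D+t_j)\min\{D,t_j\}\le2Dt_j\le2t_j .
\]
It follows that $C_B\le3T_B+P(1-f)$.
\end{proof}

On the other hand, a second facility in $A$ helps that cluster if it is more central than the anchor.

\begin{lemma}\label{lem:A}
$C_A\le T_A+fe-f\Tot{w\,(e-t)_+}{A}$.
\end{lemma}

\begin{proof}
Each member of $A$ can travel to $o_A$, and from there to the nearer facility. The first legs contribute $T_A$. The second leg has length at most $e$. If the second facility goes to $j\in A$, it has length $\min\{e,t_j\}=e-(e-t_j)_+$.
\end{proof}

\subsection{The Trade-off, and the Proof of Lemma~\ref{lem:anchor}}\label{sec:tradeoff}

If $A$ is small, it rarely receives the second facility. If it is large, fewer agents suffer from this event and more agents benefit. As a result, the net harm is a concave quadratic function of the mass $f$, and the ramp keeps its maximum small.

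\begin{lemma}\label{lem:tradeoff}
$P\,(1-\min\{P,f\})-f\Tot{w\,(e-t)_+}{A}\le T_A+\frac e7$.
\end{lemma}

\begin{proof}
Every $j\in A$ has $r_j\le e+t_j$, and therefore
\begin{equation}\label{eq:wbound}
w_j\le\varphi(e+t_j)\le e+t_j .
\end{equation}
Let $W$, $\tau$ and $R$ be the averages of $w_j$, $t_j$ and $w_j(e-t_j)_+$ over $j\in A$. Then $P=fW$, $T_A=f\tau$ and $\Tot{w(e-t)_+}{A}=fR$. Put
\[
u=W-\tau,\qquad H=W\min\{W,1\}+R .
\]
In this notation, the lemma states that $fu-f^2H\le e/7$.

This is clear if $u\le0$, so assume that $u>0$. Then $W>0$ and $H>0$, and~\eqref{eq:wbound} gives $u\le e$. Because $fu-f^2H\le u^2/(4H)$ for every $f$, it suffices to prove that
\begin{equation}\label{eq:goal}
eH\ge\tfrac74u^2 .
\end{equation}

We first bound $R$. Every $j\in A$ satisfies $w_j(e-t_j)_+\ge e(w_j-2t_j)$. Indeed, if $t_j\le e$, the difference between the two sides is $t_j(2e-w_j)$, which is nonnegative by~\eqref{eq:wbound}. If $t_j>e$, the right side is nonpositive, again by~\eqref{eq:wbound}. Averaging, and using $R\ge0$ and $W-2\tau=2u-W$, we obtain
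\begin{equation}\label{eq:R}
R\ge ek,\qquad\text{where }k=(W-2\tau)_+=(2u-W)_+ .
\end{equation}
We now verify~\eqref{eq:goal} in three cases.
\begin{enumerate}
\item Suppose that $W\ge1$. By~\eqref{eq:R} and $e\ge u$, we have $H\ge W+uk$. If $u\ge1$, then $H\ge W+k\ge2u$. If $u<1$, then
\[
H\;\ge\;W+u(2u-W)\;=\;W(1-u)+2u^2\;\ge\;1-u+2u^2\;\ge\;\tfrac74u .
\]
The last step holds because $8u^2-11u+4$ has negative discriminant. Either way, $eH\ge uH\ge\frac74u^2$.

\item Suppose that $W<1$ and $e\le\frac12$. We claim that $(1-e)\,\varphi(e+t)\le t$ for all $t\ge0$. This is trivial if $e+t\le\frac12$. On the other two pieces of the ramp,
\[
t-(1-e)\,\varphi(e+t)=
\begin{cases}
(1-2e)(1-e-t) & \text{if }\frac12\le e+t\le1,\\
e\,(e+t-1) & \text{if }e+t\ge1,
\end{cases}
\]
which is nonnegative. By~\eqref{eq:wbound}, it follows that $(1-e)W\le\tau$, that is, $u\le eW$. Therefore, $eH\ge eW^2\ge u^2/e\ge2u^2$.

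\item Suppose that $W<1$ and $e>\frac12$. Since $\varphi(s)\le2s-1$ for $s\ge\frac12$, Inequality~\eqref{eq:wbound} gives $w_j-2t_j\le2e-1$ for all $j\in A$. Hence $k\le2e-1$. By~\eqref{eq:R}, we have $H\ge W^2+ek$ and $2u\le W+k$. The Cauchy--Schwarz inequality now gives
\[
4u^2\;\le\;(W+k)^2\;\le\;(W^2+ek)\left(1+\frac ke\right)\;\le\;H\cdot\frac{3e-1}{e}\;\le\;\frac{16}{7}\,eH .
\]
The last step holds because $16e^2-21e+7$ has negative discriminant.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
Adding the bounds of Lemmas~\ref{lem:B} and~\ref{lem:A}, and then applying Lemma~\ref{lem:tradeoff}, we get
\[
C(a)\le3T_B+T_A+fe+\left(T_A+\frac e7\right).
\]
This inequality is homogeneous in the distances, so it also holds in the original units.
\end{proof}

\section{Other Weight Functions}\label{sec:limit}

One might hope to do much better with a different weight function. This is not possible, even on the line and even if incentives are ignored.

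\begin{theorem}\label{thm:limit}
For every weight function $\varphi$, the associated mechanism has approximation ratio at least $3$ on the line, in the worst case over the number of agents.
\end{theorem}

\begin{proof}
Let $\gamma=\limsup_{s\to\infty}\varphi(2s)/\varphi(s)$. A large $\gamma$ makes the mechanism favor outliers, while a small $\gamma$ makes it neglect remote agents. We work with total distances.
\begin{enumerate}
\item Suppose that $\gamma\ge2$. Fix $s$ with $\varphi(s)>1$, and let $q=1/\varphi(s)$. Put $m=\lfloor qn\rfloor$ agents at $1$, one agent at $2$, and the rest at $0$. The optimal total distance is at most $1$. For an anchor at $0$, the inverse scale $s_n$ solves $m\varphi(s_n)+\varphi(2s_n)=n$. As $n\to\infty$, the sequence $s_n$ stays bounded, because $\varphi(s_n)\le n/m$. Hence $\varphi(s_n)\to1/q$, and so $s_n\to s$.

With this anchor, the total distance is $m$ with probability $\varphi(2s_n)/n$, and $1$ otherwise. The approximation ratio is therefore at least $(1-q)\bigl(1+\varphi(2s)/\varphi(s)\bigr)$. Letting $s\to\infty$ along a suitable sequence gives the lower bound $1+\gamma\ge3$.

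\item Suppose that $\gamma<2$. Since $\varphi$ is monotone, this implies $\varphi(s)=o(s)$. Let $n=2m+1$, and choose $s$ and $L$ with $\varphi(s)=1$ and $\varphi(sL)=m+1$. Then $L/m\to\infty$ as $m\to\infty$. Put $m$ agents at $0$, $m$ agents at $1$, and one agent at $L$. The optimal total distance is at most $m$.

An anchor at $0$ has scale $1/s$. So with probability at least $(m/n)^2\ge\frac19$, the facilities are at $0$ and $1$, and the total distance is $L-1$. The approximation ratio is unbounded.\qedhere
\end{enumerate}
\end{proof}

\section{Discussion and Open Questions}\label{sec:discussion}

The factor $4$ is not the limit for strategyproof two-facility location in general metric spaces. Drawing the anchor from the population played two roles in our argument. It bounded the average distance of the anchor from her cluster's center, and it supplied the penalty for lying that pays for the ramp. Since an increasing concave function that vanishes at $0$ turns a metric into a metric, Theorem~\ref{thm:main} also covers agents whose cost is a common, known function of this kind, as in the model of~\cite{FT13}.

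The main remaining question is the optimal ratio. For the Ramp Mechanism itself, the gap between $\frac{82}{27}$ and $\frac{22}{7}$ is small. For mechanisms that open facilities only at reported locations, a star with one agent at each leaf shows that no constant below $2$ is possible. We do not know whether $2$ can be attained.

By Theorem~\ref{thm:limit}, a ratio below $3$ needs more than a new weight function. The first instance in its proof suggests what is missing. There, the second facility sometimes goes to an outlier whom the rest of her cluster would vote down. A natural next step is to draw two candidates for the second facility and hold an election between them, as in~\cite{CDK17}. Can such an election be made insensitive enough to each report that the mechanism remains strategyproof?

Finally, the Random-Anchor Volume mechanism~\cite{AMS26} for three facilities on the line also starts from a uniformly random agent. It would be interesting to know whether the anchor's incentive can be used to lower its ratio as well.

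\begin{thebibliography}{99}

\bibitem{AV07}
D.~Arthur and S.~Vassilvitskii.
\newblock $k$-means++: The advantages of careful seeding.
\newblock In \emph{Proc.\ SODA}, 2007.

\bibitem{AMS26}
H.~Aziz, S.~Mackenzie, and M.~Suzuki.
\newblock Anchoring for truthfulness: The Random-Anchor Volume mechanism for multi-facility location.
\newblock arXiv:2608.16550, 2026.

\bibitem{CDK17}
Y.~Cheng, S.~Dughmi, and D.~Kempe.
\newblock Of the people: Voting is more effective with representative candidates.
\newblock In \emph{Proc.\ EC}, 2017.

\bibitem{FT13}
D.~Fotakis and C.~Tzamos.
\newblock Strategyproof facility location for concave cost functions.
\newblock In \emph{Proc.\ EC}, 2013. arXiv:1305.3333.

\bibitem{FT14}
D.~Fotakis and C.~Tzamos.
\newblock On the power of deterministic mechanisms for facility location games.
\newblock \emph{ACM Transactions on Economics and Computation}, 2(4), 2014.

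\bibitem{Jia26}
J.~Jia.
\newblock Product gap mechanisms for multi-facility location.
\newblock arXiv:2608.19633, 2026.

\bibitem{LSWZ10}
P.~Lu, X.~Sun, Y.~Wang, and Z.~A. Zhu.
\newblock Asymptotically optimal strategy-proof mechanisms for two-facility games.
\newblock In \emph{Proc.\ EC}, 2010.

\bibitem{LWZ09}
P.~Lu, Y.~Wang, and Y.~Zhou.
\newblock Tighter bounds for facility games.
\newblock In \emph{Proc.\ WINE}, 2009.

\bibitem{MP26}
M.~Ma and B.~Peng.
\newblock Breaking the 4-approximation barrier in strategyproof two-facility location.
\newblock arXiv:2608.09061, 2026.

\bibitem{MRS20}
K.~Makarychev, A.~Reddy, and L.~Shan.
\newblock Improved guarantees for $k$-means++ and $k$-means++ parallel.
\newblock In \emph{Proc.\ NeurIPS}, 2020.

\bibitem{NST12}
K.~Nissim, R.~Smorodinsky, and M.~Tennenholtz.
\newblock Approximately optimal mechanism design via differential privacy.
\newblock In \emph{Proc.\ ITCS}, 2012.

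\bibitem{PT13}
A.~D. Procaccia and M.~Tennenholtz.
\newblock Approximate mechanism design without money.
\newblock \emph{ACM Transactions on Economics and Computation}, 1(4), 2013.

\bibitem{Beyond26}
\emph{Randomized strategyproof facility location: Two facilities and beyond.}
\newblock arXiv preprint, 2026.

\end{thebibliography}

\end{document}
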